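\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\del}{\partial}

\title{The order of the last pole in the regular singular inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a closed subgroup of $\GL_n$, over an algebraically closed field of characteristic zero, that can be generated by $d$ elements. We realize $G$, in its given representation, as the differential Galois group of a regular singular equation with at most simple poles at $d$ prescribed points, at most a double pole at one further prescribed point, and no other poles. For every $d\geq 2$ we construct a group for which the double pole cannot be avoided.
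\end{abstract}

\section{Introduction}

Plemelj's work on Hilbert's 21st problem realizes any given monodromy by a regular singular equation $\del(y)=Ay$ whose poles are all simple, with one possible exception. Bolibruch showed that the exception is unavoidable (\cite{AB}). Serafini and Wibmer \cite{SW} carried Plemelj's theorem over to all algebraically closed fields of characteristic zero, prescribing the differential Galois group $G\subseteq\GL_n$ instead of the monodromy. Their theorem leaves the order of the exceptional pole unspecified. Since an algebraic group has many systems of generators, one may hope that this order can be kept small, or even equal to one. In this article we show that the best possible bound is two.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $k$ be an algebraically closed field of characteristic zero, let $p_1,\ldots,p_{d+1}\in\PP^1(k)$ be distinct, and let $G\subseteq\GL_{n,k}$ be a closed subgroup generated, as an algebraic group, by $d$ elements. Then $G$ is the differential Galois group of a regular singular equation $\del(y)=Ay$, $A\in k(z)^{n\times n}$, which has at most simple poles at $p_1,\ldots,p_d$, a pole of order at most two at $p_{d+1}$, and no other poles.
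\end{theorem}

Poles and their orders always refer to the matrix of differential forms $A\,dz$. For $p_{d+1}=\infty$ the conclusion therefore reads
\begin{equation}\label{eq:form}
A=A_0+\frac{A_1}{z-p_1}+\cdots+\frac{A_d}{z-p_d},\qquad A_0,\ldots,A_d\in k^{n\times n}.
\end{equation}
We regard the differential Galois group as a subgroup of $\GL_{n,k}$, defined up to conjugation. An equation is \emph{Fuchsian} if all its poles are simple. For $d\leq 1$ a Fuchsian equation suffices (Remark~\ref{rem:fuchs}). For all other $d$, Theorem \ref{intro:main} is optimal.

\begin{theorem}[Theorem \ref{thm:sharp}]\label{intro:sharp}
For every $d\geq2$ there exist $n$ and a solvable closed subgroup of $\GL_{n,k}$, generated by $d$ elements, which is not the differential Galois group of any Fuchsian equation of size $n$ with at most $d+1$ poles.
\end{theorem}

The closest earlier results on the order of the last pole concern prescribed monodromy over $\C$. A simple pole suffices if one local monodromy is diagonalizable (Plemelj, Treibich Kohn) or if the monodromy is irreducible (Bolibruch, Kostov); see \cite{AB}. For arbitrary monodromy, Vyugin and Gontsov \cite{VG,GV} gave a bound that grows with both $n$ and $d$. In another direction, Bell and Wibmer \cite{BW} recently extended the work of Serafini and Wibmer to embedding problems. For countable $k$ they also proved that the group of all regular singular equations with singularities in a given set is free. These results concern Picard-Vessiot extensions and do not bound the poles of a matrix $A$.

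We deduce Theorem \ref{intro:main} from the following statement about monodromy. The passage from $\C$ to $k$ follows \cite{SW} and rests on the specialization theorem of Feng and Wibmer \cite{FW}.

\begin{theorem}[Theorem \ref{thm:mon}]\label{intro:mon}
A finite dimensional representation of $\pi_1(\C\smallsetminus\{p_1,\ldots,p_d\})$ whose composition factors are unitary is the monodromy of a regular singular equation of the form \eqref{eq:form}.
\end{theorem}

The proof starts from the semistability, due to Mehta and Seshadri \cite{MS}, of the parabolic bundle attached to such a representation. We round its weights to integers and collect the resulting error at $\infty$. The rounding adapts the floating variable argument of Beck and Fiala \cite{BF}. As the semistable weights need not form a convex set, we combine it with a generic linear perturbation in the manner of Jensen's lemma (\cite[Lemma A.3]{CIL}). The error turns out to be small enough to be absorbed by a lattice built from a generic cyclic vector, and on such a lattice the connection has at most a double pole.

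Theorem \ref{intro:sharp} uses Bolibruch's method of comparing exponents, together with a splitting argument found in \cite{EH}. The additional difficulty is that all generating tuples of one group have to be excluded at once.

\section{The inverse problem with one double pole}

Throughout, $k$ is an algebraically closed field of characteristic zero and $S=\{p_1,\ldots,p_{d+1}\}$. Algebraic groups are linear, and a tuple \emph{generates} an algebraic group if it generates a Zariski dense subgroup. We refer to \cite{vdPS} for differential Galois theory and the Riemann-Hilbert correspondence. We also use Schlesinger's theorem, by which the differential Galois group of a regular singular equation over $\C(z)$ is the Zariski closure of its monodromy group. The Euclidean norm is written $|\cdot|$.

The first three subsections prepare the proof of Theorem \ref{intro:mon}. In them $k=\C$, $d\geq1$ and $p_{d+1}=\infty$. We then pass to algebraic groups and general $k$, and finally construct the counterexamples.

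\subsection{Lattices and weights}\label{sec:weights}

In this section we attach to a differential module a function of real weights whose integral zeros are trivial vector bundles.

Let $M$ be a regular singular differential module of dimension $n$ over $\C(z)$ with singularities in $S$. For $p\in\PP^1(\C)$ let $t$ be the local coordinate $z-p$ or $1/z$, let $M_p=M\otimes\C((t))$, and let $\theta$ be the action of $t\frac{d}{dt}$ on $M_p$. A \emph{lattice} is the $\C[[t]]$-span of a basis. For $p\notin S$ we fix a horizontal basis $e_{p,1},\ldots,e_{p,n}$ of $M_p$. For $p\in S$ we fix a basis $e_{p,1},\ldots,e_{p,n}$ on which $\theta$ acts by a constant matrix in Jordan form, with diagonal entries $\alpha_{p,j}$ of real part in $[0,1)$. The Jordan blocks divide $\{1,\ldots,n\}$ into subsets, called the \emph{blocks at $p$}.

A \emph{weight} is a real vector $w=(w_{p,j})$, indexed by $p\in S$ and $1\leq j\leq n$. We put $w_{p,j}=0$ for $p\notin S$ and $w_p(I)=\sum_{j\in I}w_{p,j}$. For integral $w$, let $E_w$ be the vector bundle on $\PP^1$ with generic fibre $M$ and completed stalks
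\[
\bigoplus_{j=1}^n\C[[t]]\,t^{-w_{p,j}}e_{p,j}.
\]
If $w_p$ is constant on blocks, this lattice is stable under $\theta$, which acts on the displayed basis with the same Jordan blocks as before and with diagonal entries $\alpha_{p,j}-w_{p,j}$.

Suppose that a bundle with generic fibre $M$ is trivial. Then a basis of its global sections turns $M$ into an equation $\del(y)=Ay$. This equation has a pole of order at most $r$ at $p$ if the stalk at $p$ is stable under $t^{r-1}\theta$.

For an arbitrary weight $w$ and $0\neq\xi\in\bigwedge^fM$, let $\xi_{p,I}\in\C((t))$ be the coordinates of $\xi$ in the basis $\bigwedge_{j\in I}e_{p,j}$, $|I|=f$, and put
\begin{equation}\label{eq:val}
v_p^w(\xi)=\min_I\big(\ord\xi_{p,I}+w_p(I)\big).
\end{equation}
If $F\subseteq M$ is any $\C(z)$-subspace and $\xi$ spans its top exterior power, we set $\deg_wF=\sum_pv_p^w(\xi)$. This is a concave function of $w$, and it is affine for $F=M$. It is the parabolic degree of the subbundle of $E_{\lfloor w\rfloor}$ defined by $F$, for the parabolic weights $w-\lfloor w\rfloor$.

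For fixed $w$ these degrees are bounded above and lie in finitely many cosets of $\Z$. Let $P_w$ be the least concave function on $[0,n]$ with $P_w(\dim F)\geq\deg_wF$ for all $F$. Each vertex of $P_w$ is attained by exactly one subspace, and these subspaces form the Harder-Narasimhan flag $0=F_0\subset\cdots\subset F_l=M$ (see \cite[Troisi\`eme partie]{Se}). We define
\[
\mathbf{s}(w)=\big(P_w(i)-P_w(i-1)\big)_{1\leq i\leq n},\qquad \Phi(w)=|\mathbf{s}(w)|^2.
\]
Thus $\Phi(w)=0$ if and only if $\deg_wM=0$ and $\deg_wF\leq0$ for all $F$.

The first lemma is essentially the easy half of the theorem of Mehta and Seshadri \cite{MS}.

\begin{lemma}\label{lem:unitary}
If the monodromy of $M$ has unitary composition factors, then $\alpha=(\alpha_{p,j})$ is real and $\Phi(\alpha)=0$.
\end{lemma}

\begin{proof}
The local monodromies have eigenvalues of modulus one, so $\alpha$ is real. The residue theorem gives $\deg E_0=-\sum\alpha_{p,j}$, that is, $\deg_\alpha M=0$. It remains to prove $\sum_pv^\alpha_p(\xi)\leq0$ for $0\neq\xi\in\bigwedge^fM$.

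Expand $\xi$ at $p$ as a $t$-adically convergent sum of generalized eigenvectors of $\theta$. Then $v_p^\alpha(\xi)$ is the least eigenvalue that occurs. This description defines a valuation $v_p$ on every regular singular module with real exponents. It is preserved by inclusions of such modules and does not decrease under quotient maps. Since $\bigwedge^fM$ has a filtration whose quotients have unitary monodromy, we may assume that $\xi$ is a non-zero element of a module with unitary monodromy.

For a flat Hermitian norm, $\log\|\xi\|$ is subharmonic outside a finite set and equals $v_p(\xi)\log|t|+O(1)$ near each $p$. Hence $\log\|\xi\|-\sum_{p\in\C}v_p(\xi)\log|z-p|$ extends to a subharmonic function on $\C$. Near $\infty$ it equals $-\big(\sum_{p\in\PP^1}v_p(\xi)\big)\log|z|+O(1)$. By the maximum principle it cannot tend to $-\infty$, which proves the inequality.
\end{proof}

\begin{lemma}\label{lem:integral}
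If $\Phi(w)=0$ and $w_p$ is integral for all $p\neq\infty$, then $w$ is integral and $E_w$ is trivial.
\end{lemma}

\begin{proof}
A non-zero section $\xi$ of $E_{\lceil w\rceil}(-\infty)$ would satisfy $v_p^w(\xi)\geq0$ for $p\neq\infty$ and $v_\infty^w(\xi)>0$. This is impossible, so $E_{\lceil w\rceil}$ is a direct sum of line bundles of degree at most zero. On the other hand, its degree is $\sum_j(\lceil w_{\infty,j}\rceil-w_{\infty,j})\geq0$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is continuous and has the following properties.
\begin{enumerate}
\item[(i)] For fixed $w$, we have $\Phi(w+u)+\Phi(w-u)\leq2\Phi(w)+O(|u|^2)$ as $u\to0$.
\item[(ii)] For every bounded set of weights there is a finite set $\mathcal Q$ of polynomials such that, at each point of the set, $\Phi$ agrees with a member of $\mathcal Q$. Each member has the form
\begin{equation}\label{eq:Psi}
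\Psi(w)=\sum_{a=1}^l\frac1{r_a}\Big(c_a+\sum_{p\in S}w_p(J_{p,a})\Big)^2,
\end{equation}
where $c_a\in\Z$ and, for each $p$, the sets $J_{p,1},\ldots,J_{p,l}$ partition $\{1,\ldots,n\}$ with $|J_{p,a}|=r_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\deg_{w+u}F-\deg_wF|\leq\sum|u_{p,j}|$ for all $F$. So $\mathbf{s}$ is Lipschitz and $\Phi$ is continuous. Fix $w$, let $(F_a)$ be its Harder-Narasimhan flag, and let $s_1>\cdots>s_l$ be the slopes.

(i) For small $u$, the polygon $P_{w+u}$ still has a vertex above $\dim F_a$. The subspace attaining it has $w$-degree at least $\deg_wF_a-O(|u|)$. As $w$-degrees are discrete, this subspace is $F_a$. Therefore
\[
\langle\mathbf{s}(w),\mathbf{s}(w+u)\rangle=\sum_{a<l}(s_a-s_{a+1})\deg_{w+u}F_a+s_l\deg_{w+u}M,
\]
which is concave in $u$. Now use $\Phi(w+u)=2\langle\mathbf{s}(w),\mathbf{s}(w+u)\rangle-\Phi(w)+|\mathbf{s}(w+u)-\mathbf{s}(w)|^2$.

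(ii) For $p\in S$, take a basis $\xi_1,\ldots,\xi_n$ of $M_p$ adapted to the flag. Successively for $i=1,\ldots,n$, choose a coordinate $j_i$ at which the minimum defining $v_p^w(\xi_i)$ is attained, and subtract multiples of $\xi_i$ from the later vectors to make their $j_i$-th coordinate zero. For $\xi=\xi_1\wedge\cdots\wedge\xi_f$, every term in \eqref{eq:val} is at least $\sum_{i\leq f}v_p^w(\xi_i)$. Equality holds for $I=\{j_1,\ldots,j_f\}$, since the corresponding minor is triangular. So the minima for $F_1,\ldots,F_l$ are attained on nested sets, and
\[
\deg_wF_a-\deg_wF_{a-1}=c_a+\sum_{p\in S}w_p(J_{p,a})
\]
with $c_a$ and $J_{p,a}$ as stated and $r_a=\dim F_a/F_{a-1}$. Hence $\Phi(w)=\Psi(w)$. The integers $c_a$ are bounded when $w$ is, because $\mathbf{s}$ is Lipschitz.
\end{proof}

\subsection{Rounding the weights}

The weight $\alpha$ is constant on blocks, but in general it is not integral. In this section we replace it with an integral zero of $\Phi$ that is still constant on the blocks at the finite points and varies little on the blocks at $\infty$.

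From now on we only consider weights that are constant on the blocks at $p_1,\ldots,p_d$. We write them as $w=(x,y)$, where $x\in\R^N$ has one coordinate for each of these blocks and $y=w_\infty\in\R^n$. For $y\in\R^n$, let $\overline y$ be obtained by subtracting from each entry the mean over its block at $\infty$. Let $m$ be the total size of the blocks at $\infty$ that have at least two elements. The vectors $\overline y$ lie in a space of dimension at most $m$.

\begin{lemma}\label{lem:perturb}
Let $C$ be a face of the cube $[0,1]^N$, possibly the whole cube, and let $w^0=(x^0,y^0)\in C\times\R^n$ be a zero of $\Phi$. For $\kappa,\delta>0$ put
\[
Q(x,y)=\kappa|\overline y|^2+\delta|y-y^0|^2+\sum_{i=1}^Nx_i(1-x_i).
\]
Then $\Phi$ has a zero $w=(x,y)\in C\times\R^n$ with $Q(w)\leq Q(w^0)$ and the following property. If $T=\{i\mid 0<x_i<1\}$, there are vectors $\sigma_i\in\{0,1\}^n$, $i\in T$, such that, with $\sigma(u)=\sum_{i\in T}u_i\sigma_i$,
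\begin{equation}\label{eq:second}
|u|^2\leq\kappa\,\big|\overline{\sigma(u)}\big|^2+\delta\,|\sigma(u)|^2\qquad\text{for all }u\in\R^T.
\end{equation}
\end{lemma}

\begin{proof}
For $K\geq1$ and a linear form $\ell$ of norm at most $1/K$, consider $f=K\Phi+Q+\ell$ on $C\times\R^n$. It attains its minimum, and every minimizer $w$ satisfies
\begin{equation}\label{eq:min}
K\Phi(w)+Q(w)\leq Q(w^0)+|w-w^0|/K.
\end{equation}
So all minimizers lie in a bounded open set of weights that does not depend on $K$ or $\ell$. Choose $\mathcal Q$ for this set as in Lemma \ref{lem:Phi}.

Let $H$ run through the affine hulls of the sets $C'\times\R^n$, where $C'$ is a face of $C$. Let $Z_H\subseteq H$ be the set of points at which two members of $\mathcal Q$ with different restrictions to $H$ take the same value. It has measure zero in $H$. For $\Psi\in\mathcal Q$, the gradient of $(K\Psi+Q)|_H$ is an affine map between spaces of the same dimension, so it maps $Z_H$ to a set of measure zero. We can therefore choose $\ell$ such that, for all $H$ and $\Psi$, the function $(K\Psi+Q+\ell)|_H$ has no critical point in $Z_H$.

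Let $w=(x,y)$ minimize $f$, let $C'$ be the face containing $x$ in its relative interior, and let $H$ be the corresponding affine space. For small $u$ parallel to $H$, minimality and Lemma \ref{lem:Phi}(i) give
\[
0\leq f(w+u)-f(w)\leq f(w+u)+f(w-u)-2f(w)\leq O(|u|^2).
\]
For each such $u$, some $\Psi\in\mathcal Q$ agrees with $\Phi$ at $w+\varepsilon u$ for a sequence of positive $\varepsilon$ tending to zero, and hence also at $w$. The derivative of $K\Psi+Q+\ell$ at $w$ then vanishes in the direction $u$. A real vector space is not a finite union of proper subspaces, so $w$ is a critical point of $(K\Psi+Q+\ell)|_H$ for a single $\Psi$ with $\Psi(w)=\Phi(w)$. Thus $w\notin Z_H$. By continuity, $\Phi=\Psi$ on a neighbourhood of $w$ in $H$.

Write $\Psi$ as in \eqref{eq:Psi} and choose permutations $\pi_p$ of $\{1,\ldots,n\}$ with $\pi_p(J_{p,a})=J_{\infty,a}$ for all $a$. If the coordinate $x_i$ belongs to the block $B$ at $p$, let $\sigma_i$ be the indicator vector of $\pi_p(B)$. For $u$ parallel to $C'$, the polynomial $\Psi$ is constant in the direction $(u,-\sigma(u))$. The second derivative of $f$ at $w$ in this direction is non-negative, and this is the inequality \eqref{eq:second}.

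Finally let $K\to\infty$. Along a subsequence, $C'$ and the $\sigma_i$ are constant and $w$ converges. By \eqref{eq:min}, the limit is a zero of $\Phi$ at which $Q\leq Q(w^0)$. It lies in $C'\times\R^n$, so \eqref{eq:second} holds for it as well.
\end{proof}

\begin{proposition}\label{prop:round}
Assume that the monodromy of $M$ has unitary composition factors. Then there is an integral weight $w=(x,y)$ such that $E_w$ is trivial and
\[
|y_j-y_{j'}|<\tfrac5{14}m
\]
whenever $j\neq j'$ lie in the same block at $\infty$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:perturb} twice. First take $C=[0,1]^N$, $w^0=\alpha$ (Lemma \ref{lem:unitary}) and $\delta=1/(2nN)$. Since $|\sigma(u)|^2\leq nN|u|^2$, inequality \eqref{eq:second} shows that $u\mapsto\overline{\sigma(u)}$ is injective on $\R^T$. Hence $|T|\leq m$. Moreover $Q(w^0)\leq N/4$ for every $\kappa$. So, as $\kappa\to\infty$, the resulting zeros stay bounded and $\overline y\to0$. A limit point is a zero $w^1=(x^1,y^1)$ of $\Phi$ such that $\overline{y^1}=0$ and $x^1$ has at most $m$ non-integral coordinates. If $m=0$, we are done by Lemma \ref{lem:integral}.

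Otherwise we start again from $w^1$, with $C$ the smallest face containing $x^1$. Now $Q(w^1)\leq m/4$. Take $\kappa=79/(20m)$ and $\delta=1/(100n)$. Every $\sigma\in\{0,1\}^n$ satisfies $|\overline\sigma|^2\leq m/4$, so
\[
\kappa|\overline\sigma|^2+\delta|\sigma|^2\leq\tfrac{79}{80}+\tfrac1{100}<1.
\]
Applying \eqref{eq:second} to standard basis vectors, we see that $T$ is empty. By Lemma \ref{lem:integral}, the new zero $w=(x,y)$ is integral and $E_w$ is trivial. For $j\neq j'$ in the same block,
\[
(y_j-y_{j'})^2\leq2|\overline y|^2\leq\frac m{2\kappa}=\frac{10}{79}m^2<\frac{25}{196}m^2.\qedhere
\]
\end{proof}

\subsection{Lattices with a double pole}

In this section we show how to exchange the stalk of $E_w$ at $\infty$ for a lattice that is stable under $t\theta$. The argument is local.

An integer vector is \emph{gap-free} if the set of its entries is an interval of $\Z$. For $\nu,\mu\in\Z^m$, we say that $\mu$ \emph{dominates} $\nu$ if they have the same sum and, for every $f$, the $f$ largest entries of $\mu$ have at least the sum of the $f$ largest entries of $\nu$. With $a_+=\max(a,0)$, this implies
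\begin{equation}\label{eq:dom}
\sum_j(r-\nu_j)_+\leq\sum_j(r-\mu_j)_+\qquad\text{for all }r\in\Z.
\end{equation}

\begin{lemma}\label{lem:comb}
Let $B_1,\ldots,B_q$ be a partition of $\{1,\ldots,m\}$ into sets of size at least two, and let $\gamma_1,\ldots,\gamma_q\in\R$. Let $\lambda\in\Z^m$ satisfy $|\lambda_j-\lambda_{j'}|<\frac5{14}m$ whenever $j,j'$ lie in the same $B_i$. Then there are integers $b_1,\ldots,b_q$ such that the numbers $\gamma_i+b_i$ are distinct and the vector $\nu$ given by $\nu_j=\lambda_j+b_i$, $j\in B_i$, is dominated by a gap-free vector.
\end{lemma}

\begin{proof}
Let $h<\frac5{14}m$ be the largest of the differences in the hypothesis, and let $c_i\in\frac12\Z$ be the midpoint between the least and the greatest value of $\lambda$ on $B_i$. Number the sets so that $\gamma_i-c_i$ is non-decreasing. Choose the $b_i$ such that $c_i+b_i$ increases by $\frac12$ or $1$ at each step. Then $\gamma_i+b_i$ is strictly increasing.

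In each $B_i$, lower a least entry of $\nu$ and raise another, greatest entry by the same amount, until they become
\[
l_i=\lceil c_i+b_i-h/2\rceil\quad\text{and}\quad r_i=\lfloor c_i+b_i+h/2\rfloor.
\]
The new vector dominates $\nu$, so we may replace $\nu$ with it. After a translation, $l_1=0$ and $r_q=h+s$ with $s\geq0$. The sequences $(l_i)$ and $(r_i)$ increase in steps of $0$ or $1$, and $r_i-l_i\leq h$. Hence all entries of $\nu$ lie in $[0,h+s]$, and all the values $0,\ldots,s$ and $h,\ldots,h+s$ occur.

Reorder the entries so that $\nu_1\geq\cdots\geq\nu_m$. Define a gap-free vector by $\mu_j=c-j$ for $j\leq g$ and $\mu_j=c-j+1$ for $j>g$, where $c\in\Z$ and $g\in\{1,\ldots,m\}$ are chosen such that $\mu$ and $\nu$ have the same sum. Suppose that $\mu$ does not dominate $\nu$. Then $D_f=\sum_{j\leq f}(\nu_j-\mu_j)$ has a positive maximum. Let $[f_1,f_2]$ be a maximal interval on which it is attained. We have $0<f_1\leq f_2<m$, $\nu_{f_1}>\mu_{f_1}$ and $\nu_{f_2+1}<\mu_{f_2+1}$. Therefore $\nu_{f_1}-\nu_{f_2+1}\geq f_2-f_1+2$, and some $f\in[f_1,f_2]$ satisfies $\nu_f-\nu_{f+1}\geq2$. An integer omitted here lies strictly between $s$ and $h$. So $h,\ldots,h+s$ occur among the first $f$ entries, and $0,\ldots,s$ occur among the remaining ones.

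Let $\Delta$ denote the mean of the first $f$ entries of a vector minus the mean of the others, and put $\tau=\frac1f+\frac1{m-f}\geq\frac4m$. Then
\[
\Delta(\nu)\leq h+s-\tfrac{s(s+1)}2\,\tau,\qquad \Delta(\mu)\geq\tfrac m2-1,\qquad \Delta(\nu)-\Delta(\mu)=\tau D_f\geq\tau.
\]
Combining these gives the contradiction
\[
h\geq\frac m2-1-s+\frac{2s^2+2s+4}m=\frac{5m}{14}+\frac{(m-14)^2}{56m}+\frac2m\Big(s+\frac12-\frac m4\Big)^2\geq\frac{5m}{14}.\qedhere
\]
\end{proof}

It is important in the next lemma that $W$ is only assumed to be a $\C$-subspace.

\begin{lemma}\label{lem:replace}
Let $V$ be a differential module of dimension $m$ over $\C((t))$ and let $L$ be a $\theta$-stable lattice such that $\theta$ has a cyclic vector on $L/tL$. Let $\Lambda_0=\bigoplus_j\C[[t]]\,t^{\nu_j}e_j$, where $(e_j)$ is a basis of $L$ and $\nu$ is dominated by a gap-free vector. If $W$ is a $\C$-subspace with $V=W\oplus\Lambda_0$, then $V=W\oplus\Lambda$ for some lattice $\Lambda$ with $t\theta(\Lambda)\subseteq\Lambda$.
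\end{lemma}

\begin{proof}
Let $\mu_0\leq\cdots\leq\mu_{m-1}$ be the entries of the gap-free vector. If $v\in L$ reduces to a cyclic vector, then $v,\theta v,\ldots,\theta^{m-1}v$ is a basis of $L$, and we put
\[
\Lambda(v)=\bigoplus_{j=0}^{m-1}\C[[t]]\,t^{\mu_j}\theta^jv.
\]
We have $t\theta(t^{\mu_j}\theta^jv)=\mu_jt^{\mu_j+1}\theta^jv+t^{\mu_j+1}\theta^{j+1}v$. Since $\mu_{j+1}\leq\mu_j+1$ and $t^{\mu_{m-1}}L\subseteq\Lambda(v)$, the lattice $\Lambda(v)$ is stable under $t\theta$. We show that it is a complement of $W$ for generic $v$, meaning for $v$ in the preimage of a non-empty Zariski open subset of some $L/t^aL$.

For $r\in\Z$ let $H_r=V/(W+t^rL)$, and let $\mathcal D_r$ be the $\C$-vector space with basis the formal operators $t^i\theta^j$, where $0\leq j<m$ and $\mu_j\leq i<r$. As $H_r$ is a quotient of $\Lambda_0/(\Lambda_0\cap t^rL)$, inequality \eqref{eq:dom} gives $\dim H_r\leq\dim\mathcal D_r$. We claim that
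\[
\phi_{r,v}\colon\mathcal D_r\to H_r,\quad P\mapsto Pv,
\]
is surjective for generic $v$. For $r\leq\mu_0$ we have $H_r=0$, and we proceed by induction on $r$. For generic $v$, the reduction of $v$ is cyclic, $\phi_{r-1,v}$ is surjective, and $\phi_{r,v}$ has the greatest rank among the maps $\phi_{r,v'}$, $v'\in L$.

Suppose that $\phi_{r,v}$ is not surjective. Then it is not injective either. Choose $P\neq0$ in its kernel and a linear form $\eta\neq0$ on $H_r$ that vanishes on its image. By a standard observation on linear spaces of matrices (cf.\ \cite{Fl}),
\begin{equation}\label{eq:eta}
\eta(Pv')=0\qquad\text{for all }v'\in L,
\end{equation}
for otherwise $\phi_{r,v}+\varepsilon\phi_{r,v'}$ would have greater rank for small $\varepsilon\neq0$.

Let $t^ig(\theta)$ be the part of $P$ of lowest degree in $t$. Then $\mu_{\deg g}\leq i\leq r-1$. Put $a=r-1-i$ and take $v'\in t^aL$ in \eqref{eq:eta}. Since $g(\theta)t^a=t^ag(\theta+a)$, we find that $\eta$ vanishes on $t^{r-1}g(\theta+a)L$. It also vanishes on $t^{r-1}\theta^jv$ for $j<\deg g$, because $t^{r-1}\theta^j\in\mathcal D_r$. Division with remainder by $g(\theta+a)$ shows that $\eta$ vanishes on $t^{r-1}\C[\theta]v$, and hence on $t^{r-1}L$. So $\eta$ descends to $H_{r-1}$, where it vanishes on the image of $\phi_{r-1,v}$. This forces $\eta=0$, and the claim is proved.

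For large $r$, the lattice $t^rL$ is contained in $\Lambda_0$ and in $\Lambda(v)$, with the same codimension, and $H_r\cong\Lambda_0/t^rL$. The surjection $\Lambda(v)/t^rL\to H_r$ is therefore bijective. As $W\cap t^rL=0$, we obtain $V=W\oplus\Lambda(v)$.
\end{proof}

\subsection{Generators and specializations}

In this section we provide the two steps that lead from monodromy to differential Galois groups over $k$. The first is a choice of generators.

\begin{lemma}\label{lem:gen}
If a closed subgroup $G\subseteq\GL_n(\C)$ is generated by $d$ elements, then it contains a Zariski dense abstract subgroup on $d$ generators whose composition factors on $\C^n$ are unitary.
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of $G$, and let $G_c\subseteq G$ be the preimage of a maximal compact subgroup of $G/U$. It is a Zariski dense real Lie subgroup with finitely many components. As $U$ acts trivially on the composition factors of the $G$-module $\C^n$, each of them carries a positive definite $G_c$-invariant Hermitian form. So it suffices to find a generating tuple in $G_c^d$.

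Let $X$ be a connected component of $G^d$ that contains a generating tuple. Write $\C[G]$ as an increasing union of finite dimensional subspaces $V_1,V_2,\ldots$. Let $X_r\subseteq X$ consist of the tuples such that no non-zero element of $V_r$ vanishes on all words in the tuple. Then $X_r$ is Zariski open and non-empty, and the elements of $\bigcap_rX_r$ generate $G$. Some connected component $Y$ of $X\cap G_c^d$ is Zariski dense in $X$. Each $Y\smallsetminus X_r$ is a proper closed real analytic subset of the connected manifold $Y$, and so is nowhere dense. By Baire's theorem, $Y$ meets $\bigcap_rX_r$.
\end{proof}

The second step is the specialization argument of \cite{SW}. We repeat it in order to keep track of the form \eqref{eq:form} and of the embedding into $\GL_n$. Let $k\subseteq k'$ be algebraically closed fields and $A\in k'(z)^{n\times n}$. Write a Picard-Vessiot ring for $\del(y)=Ay$ as $k'(z)[X,1/\det X]/\mathfrak m$, where $\del(X)=AX$, and fix finitely many generators of $\mathfrak m$. Let $\mathcal B\subseteq k'$ be a finitely generated $k$-algebra and $f\in\mathcal B[z]$ a monic polynomial such that $A$ and these generators have coefficients in $\mathcal B[z]_f$. A $k$-homomorphism $c\colon\mathcal B\to k$ then yields a matrix $A^c$ and an ideal $\mathfrak m^c$. We use the following results.
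\begin{enumerate}
\item[(S1)] For some $c$, the ring $k(z)[X,1/\det X]/\mathfrak m^c$ is a Picard-Vessiot ring for $\del(y)=A^cy$ (\cite[Theorem B]{FW}).
\item[(S2)] If $\del(y)=Ay$ is regular singular at $p\in\PP^1(k)$ and $\mathcal B$ is large enough, then $\del(y)=A^cy$ is regular singular at $p$ for every $c$ (\cite[Section 2.4]{SW}).
\item[(S3)] If an equation over $k(z)$ has differential Galois group $G$, then its group over $k'(z)$ is $G_{k'}$ (\cite[Lemma 3.2]{FW}). A tuple in $G(k)$ generates $G$ if and only if it generates $G_{k'}$ (\cite[Section 2.3]{SW}).
\end{enumerate}

\begin{lemma}\label{lem:spec}
Let $p_1,\ldots,p_d\in k$ and let $G\subseteq\GL_{n,k}$ be a closed subgroup. If $G_{k'}$ is the group of a regular singular equation of the form \eqref{eq:form} over $k'$, then $G$ is the group of such an equation over $k$. The condition $A_0=0$ can be preserved.
\end{lemma}

\begin{proof}
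Choose $\mathfrak m$ such that the differential Galois group, acting by $X\mapsto Xg$, equals $G_{k'}$. Let $\mathfrak i$ be the ideal of $G$ and let $X'$ be a second matrix of variables. The spectrum of a Picard-Vessiot ring is a torsor under its Galois group. Thus the fact that this group is defined by $\mathfrak i$ is equivalent to the equality of ideals
\begin{equation}\label{eq:torsor}
\mathfrak m(X)+\mathfrak m(X')=\mathfrak m(X)+\mathfrak i(X^{-1}X')
\end{equation}
in the coordinate ring of $\GL_n\times\GL_n$ over $k'(z)$. This equality amounts to finitely many identities expressing the generators of each side through those of the other. Enlarge $\mathcal B$ and $f$ so that these identities hold over $\mathcal B[z]_f$, the entries of the $A_i$ lie in $\mathcal B$, and (S2) applies at $\infty$. Take $c$ as in (S1). Then \eqref{eq:torsor} holds for $\mathfrak m^c$, so the regular singular equation with matrix $A^c=A_0^c+\sum_iA_i^c/(z-p_i)$ has group $G$.
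\end{proof}

\subsection{Proof of the main result}

We first treat the monodromy problem.

\begin{theorem}\label{thm:mon}
Let $p_1,\ldots,p_d\in\C$ be distinct and let $\rho\colon\pi_1(\C\smallsetminus\{p_1,\ldots,p_d\})\to\GL_n(\C)$ have unitary composition factors. Then $\rho$ is the monodromy of a regular singular equation of the form \eqref{eq:form}.
\end{theorem}

\begin{proof}
For $d=0$ take $A=0$. Otherwise let $M$ be the regular singular module with monodromy $\rho$, and let $w=(x,y)$ be as in Proposition \ref{prop:round}. The stalks of $E_w$ are stable under $\theta$ at $p_1,\ldots,p_d$ and under $t^{-1}\theta$ outside $S$. If $m=0$, the stalk at $\infty$ is stable under $\theta$ as well, and we obtain a Fuchsian equation. So assume $m>0$. It suffices to replace the stalk at $\infty$ with a $t\theta$-stable lattice in such a way that the bundle stays trivial.

Let $\mathcal W=t^{-1}H^0(\PP^1\smallsetminus\{\infty\},E_w)\subseteq M_\infty$. If $E$ arises from $E_w$ by taking a lattice $\Lambda$ as the stalk at $\infty$, then
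\[
H^0(E(-\infty))\cong\mathcal W\cap\Lambda,\qquad H^1(E(-\infty))\cong M_\infty/(\mathcal W+\Lambda).
\]
So $E$ is trivial if and only if $M_\infty=\mathcal W\oplus\Lambda$.

Write $M_\infty=V\oplus V'$, where $V$ is spanned by the blocks $B_1,\ldots,B_q$ of size at least two and $V'$ by those of size one. The stalk of $E_w$ splits accordingly as $\Lambda_0\oplus\Lambda'$, and $\Lambda'$ is stable under $\theta$. Since $E_w$ is trivial, $W=(\mathcal W\oplus\Lambda')\cap V$ is a complement of $\Lambda_0$ in $V$.

Let $\alpha_i$ be the eigenvalue of the block $B_i$. Apply Lemma \ref{lem:comb} with $\lambda_j=-y_j$ and $\gamma_i=-\alpha_i$, and let $L\subseteq V$ be the lattice with basis $e_j=t^{-b_i}e_{\infty,j}$, $j\in B_i$. It is stable under $\theta$. The Jordan blocks of $\theta$ on $L/tL$ have the distinct eigenvalues $\alpha_i-b_i$, so there is a cyclic vector. Moreover, $\Lambda_0$ has the basis $t^{\nu_j}e_j$ with $\nu_j=b_i-y_j$, and $\nu$ is dominated by a gap-free vector. Lemma \ref{lem:replace} yields a $t\theta$-stable lattice $\Lambda_1$ with $V=W\oplus\Lambda_1$.

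The sum $\mathcal W+\Lambda'+\Lambda_1$ is direct, because $W\cap\Lambda_1=0$. It contains $V\supseteq\Lambda_0$ and therefore equals $M_\infty$. So $\Lambda_1\oplus\Lambda'$ is the required lattice.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p_1,\ldots,p_{d+1}\in\PP^1(k)$ be distinct and let $G\subseteq\GL_{n,k}$ be a closed subgroup generated by $d$ elements. Then there is a regular singular equation of size $n$ over $k(z)$ with differential Galois group $G$ whose poles are bounded by the divisor $p_1+\cdots+p_d+2p_{d+1}$.
\end{theorem}

\begin{proof}
After a M\"obius transformation we may assume $p_{d+1}=\infty$. Choose a countable algebraically closed subfield $k_1\subseteq k$ over which the points, the subgroup $G$ and a generating tuple are defined. Write $G=(G_1)_k$ and embed $k_1$ into $\C$. By (S3), the group $(G_1)_\C$ is generated by $d$ elements.

The group $\pi_1(\C\smallsetminus\{p_1,\ldots,p_d\})$ is free of rank $d$. By Lemma \ref{lem:gen}, it has a representation with unitary composition factors and Zariski dense image in $(G_1)_\C$. By Theorem \ref{thm:mon} and Schlesinger's theorem, $(G_1)_\C$ is the group of a regular singular equation of the form \eqref{eq:form}. Lemma \ref{lem:spec} gives such an equation over $k_1$ with group $G_1$. Over $k(z)$ it is still regular singular, and it has group $G$ by (S3).
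\end{proof}

\begin{remark}\label{rem:fuchs}
For $d\leq1$ we can take $A_0=0$. Indeed, for $d=1$ every monodromy over $\C$ is realized by a matrix $A_1/(z-p_1)$, and Lemma \ref{lem:spec} preserves this form.
\end{remark}

\subsection{The double pole cannot be avoided}

In this last section we fix $d\geq2$ and prove Theorem \ref{intro:sharp}. For a tuple $g=(g_1,\ldots,g_d)$ in a group we put $g_{d+1}=(g_1\cdots g_d)^{-1}$. A tuple in $\GL_n(\C)$ is called \emph{Fuchsian} if, for some $S$ and some standard system of loops, $g_1,\ldots,g_{d+1}$ are the local monodromies of a logarithmic connection on a trivial bundle with poles in $S$. We use twice that the local monodromy of a logarithmic connection extends to a horizontal automorphism of the bundle on a full neighbourhood of the pole (\cite[Th\'eor\`eme II.1.17]{De}).

Let $B\subseteq\GL_7$ be the group of upper triangular matrices with diagonal entries $\pm1$. Put
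\begin{align*}
s_1&=\diag(1,1,-1,-1,-1,1,1),\\
s_2&=\diag(1,-1,1,-1,1,-1,1),\\
s_3&=\diag(1,-1,-1,1,-1,-1,1),
\end{align*}
and $s_i=1$ for $i>3$, so that $s_1\cdots s_{d+1}=1$. Let $\Omega\subseteq B^d$ be the set of tuples such that, for all $i\leq d+1$, the matrix $g_i$ has diagonal $s_i$ and only one Jordan block for each eigenvalue. The tuples with these diagonals form a connected component of $B^d$, on which each of the $d+1$ conditions on Jordan blocks is open and non-empty. So $\Omega$ is a non-empty Zariski open set.

The next lemma is an instance of Bolibruch's method (see \cite{AB} and \cite[Section 1]{EH}). To our knowledge, triangular examples in dimension seven also go back to Bolibruch \cite{Bo}, and we claim no novelty for it. We include a proof because we need a Zariski open set of examples.

\begin{lemma}\label{lem:seven}
No element of $\Omega(\C)$ is Fuchsian.
\end{lemma}

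\begin{proof}
Suppose that $g\in\Omega(\C)$ comes from a logarithmic connection on a trivial bundle $E$. The standard flag defines subbundles $0=E_0\subset\cdots\subset E_7=E$ preserved by the connection. Let $\beta_{ij}$ be the residue of $\mathcal L_j=E_j/E_{j-1}$ at $p_i$. Then $\deg\mathcal L_j=-\sum_i\beta_{ij}$. Moreover, $\beta_{ij}$ lies in $\Z$ or in $\frac12+\Z$ according as the $j$-th entry of $s_i$ is $1$ or $-1$.

Let $j<j'$ be successive positions at which $s_i$ has a given entry $\epsilon$. Near $p_i$, the flag splits along the generalized eigenspaces of the local monodromy. On the part with eigenvalue $\epsilon$, the operator $g_i-\epsilon$ induces a horizontal map $\mathcal L_{j'}\to\mathcal L_j$. This map is non-zero, since there is only one Jordan block. Its order of vanishing at $p_i$ is $\beta_{ij'}-\beta_{ij}$, so $\beta_{ij}\leq\beta_{ij'}$.

Each $s_i$ is symmetric under $j\mapsto8-j$. Hence $\beta_{ij}\leq\beta_{i,8-j}$ for $j\leq3$. As $E$ is trivial, we obtain
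\[
0\geq\deg E_r\geq\deg(E/E_{7-r})\geq0\qquad(r=1,2,3).
\]
So all $\mathcal L_j$ have degree zero and $\beta_{ij}=\beta_{i,8-j}$. By monotonicity, $\beta_{ij}$ then depends only on $i$ and on the $j$-th entry of $s_i$. For $i\leq3$, let $\delta_i\in\frac12+\Z$ be its value for the entry $-1$ minus its value for the entry $1$. Comparing the degrees of $\mathcal L_2,\mathcal L_3,\mathcal L_4$ with that of $\mathcal L_1$ gives $\delta_2+\delta_3=\delta_1+\delta_3=\delta_1+\delta_2=0$. So $\delta_1=0$, a contradiction.
\end{proof}

The group generated by an element of $\Omega$ may have other generating tuples that are Fuchsian. We therefore pass to a larger group.

\begin{lemma}\label{lem:H}
There are an algebraic group $H$ over $\Qb$, generated by $d$ elements, and a closed embedding of groups $(\rho_1,\ldots,\rho_r)\colon H\to B^r$ such that every generating tuple $h\in H(\C)^d$ satisfies $\rho_a(h)\in\Omega$ for some $a$.
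\end{lemma}

\begin{proof}
Let $\Gamma$ be the free group on $\gamma_1,\ldots,\gamma_d$, and let $\Gamma_0$ be the kernel of $\Gamma\to(\Z/2\Z)^d$. It is finitely generated. For a finite set $\mathcal F$ of homomorphisms $\Gamma\to B(\Qb)$, let $H_{\mathcal F}$ be the Zariski closure of the image of $\Gamma$ in $B^{\mathcal F}$. Its identity component is the closure of the image of $\Gamma_0$ and is unipotent of class at most $6$. So its dimension and its number of components are bounded independently of $\mathcal F$. Both are monotone in $\mathcal F$, and we choose $H=H_{\mathcal F}$ such that both are maximal.

For $\mathcal F'\supseteq\mathcal F$, the kernel of the surjection $H_{\mathcal F'}\to H$ is finite and lies in the unipotent identity component, so it is trivial. Therefore every homomorphism $\Gamma\to B(\Qb)$ factors through a morphism $H\to B$. It follows that, for every $h\in H(\Qb)^d$, there is an endomorphism $\phi$ of $H$ with $\phi(\gamma_i)=h_i$. If $h$ generates $H$, then $\phi$ is surjective, and the same argument on the kernel shows that $\phi$ is an automorphism. Composing $\phi^{-1}$ with a morphism that sends $(\gamma_1,\ldots,\gamma_d)$ into $\Omega$, we find $\rho\colon H\to B$ with $\rho(h)\in\Omega$.

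A tuple $h$ generates $H$ if and only if it generates $H/H^\circ$ and the finitely many generators of $\Gamma_0$, evaluated at $h$, span the vector group $H^\circ/[H^\circ,H^\circ]$. So the generating tuples, over $\Qb$ or over $\C$, are the points of an open subvariety of $H^d$. We have shown that it is covered by the open sets $\{h\mid\rho(h)\in\Omega\}$. Finitely many of them suffice. We take the corresponding $\rho$ together with the coordinate projections of $H\subseteq B^{\mathcal F}$.
\end{proof}

A direct summand of a Fuchsian tuple need not be Fuchsian (\cite{Vy}). It is Fuchsian if its eigenvalues differ from those of the other summands at every singular point, by the argument in \cite[Section 3]{EH}. We force this situation by twisting many copies of each $\rho_a$ with characters.

\begin{theorem}\label{thm:sharp}
There are an integer $n$ and a solvable closed subgroup $G\subseteq\GL_{n,\Qb}$, generated by $d$ elements, with the following property. For every algebraically closed field $k\supseteq\Qb$, no Fuchsian equation of size $n$ over $k(z)$ with at most $d+1$ poles has differential Galois group $G_k$.
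\end{theorem}

\begin{proof}
Take $H$ and $\rho_1,\ldots,\rho_r$ from Lemma \ref{lem:H}, and let $I=\{1,\ldots,r\}\times\{1,\ldots,2d^2-1\}$. There are an odd prime $\ell$ and vectors $\psi_\iota\in\F_\ell^d$, $\iota\in I$, such that, for every forest on $I$ with $d$ edges, the $d$ differences $\psi_\iota-\psi_{\iota'}$ along its edges are linearly independent. Indeed, each forest gives a determinant that is a non-zero polynomial in the coordinates of the $\psi_\iota$. We choose integer vectors at which none of these determinants vanishes, and reduce modulo a large prime.

For $0\neq c\in\F_\ell^d$, join two distinct indices when $\psi_\iota\cdot c=\psi_{\iota'}\cdot c$. A spanning forest of this graph has at most $d-1$ edges. Hence all but at most $2(d-1)$ indices are isolated.

Let $\zeta$ be a primitive $\ell$-th root of unity. Put $G=H\times\F_\ell^d$ and $n=7|I|$, and represent $G$ by
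\[
(h,c)\longmapsto\bigoplus_{(a,b)\in I}\zeta^{\psi_{(a,b)}\cdot c}\,\rho_a(h).
\]
This representation is faithful, because $\ell$ is odd, the $\psi_\iota$ span $\F_\ell^d$ and the $\rho_a$ are jointly injective. The group $G$ is solvable. Both of its factors are generated by $d$ elements, and they have no common non-trivial quotient since $H/H^\circ$ is a $2$-group. By Goursat's lemma, $G$ is generated by $d$ elements.

Suppose that an equation as in the statement exists. It is defined over a countable algebraically closed subfield of $k$. Over that field its group is again conjugate to $G$, by (S3) and the Nullstellensatz. Embedding the field into $\C$ over $\Qb$, we may assume $k=\C$. By Schlesinger's theorem, the local monodromies $(h_i,c_i)$, $i\leq d$, generate $G$. So $\rho_a(h)\in\Omega$ for some $a$. Also, $c_1,\ldots,c_d$ is a basis of $\F_\ell^d$, so all of $c_1,\ldots,c_{d+1}$ are non-zero. As $2(d-1)(d+1)<2d^2-1$, there is a $b$ such that $(a,b)$ is isolated for every $c_i$.

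At each $p_i$, the eigenvalues $\pm\zeta^{\psi_{(a,b)}\cdot c_i}$ occur on no summand other than $(a,b)$. The projector onto this summand is thus a polynomial in each local monodromy, and it extends to an endomorphism of the trivial bundle on $\PP^1$. Its image is a direct summand of a trivial bundle, hence trivial, and it inherits a logarithmic connection. Every tuple in $\GL_1(\C)$ is Fuchsian, since its $d+1$ logarithms can be chosen with sum zero. Tensoring with a connection of rank one, we can therefore remove the powers of $\zeta$. So $\rho_a(h)$ is Fuchsian, which contradicts Lemma~\ref{lem:seven}.
\end{proof}

\end{document}
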